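\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kadell's constant term and $q$-Dyson orthogonality]{Kadell's constant term for arbitrary indices and orthogonal polynomials for the $q$-Dyson product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kadell's orthogonality conjecture of 2000 concerns a symmetric function generalization $D_{v,\lambda}(a)$ of the $q$-Dyson constant term, indexed by an integer vector $v$ and a partition $\lambda$. Zhou found a recursion for it when $\lambda$ is the decreasing rearrangement $v^+$ of a composition $v$. Cai showed that it vanishes unless $v^+$ dominates $\lambda$, and Zhou suggested that the converse holds. We give a recursion for all $v$ and $\lambda$, and we prove the converse for generic $a$. We then construct block biorthogonal polynomials for the $q$-Dyson product with arbitrary positive parameters, and evaluate the determinants of their norm matrices as products. The first of these evaluations is the $q$-Dyson identity.
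\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_1,\dots,a_n)$ be a sequence of positive integers, let $(z)_k:=(1-z)(1-zq)\cdots(1-zq^{k-1})$, and put
\[
\Delta:=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}.
\]
The constant term identity
\begin{equation}\label{q-Dyson}
\CT_x\Delta=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}
\end{equation}
was proposed by Andrews \cite{andrews} in 1975 as a $q$-analogue of a conjecture of Dyson. It is now a theorem of Zeilberger and Bressoud \cite{ZB}, and shorter proofs are due to Gessel and Xin \cite{GX}, K\'arolyi and Nagy \cite{KN}, and Cai \cite{cai}.

When all the $a_i$ are equal, $\Delta$ is the weight function of the nonsymmetric Macdonald polynomials \cite{cherednik}, and \eqref{q-Dyson} is the simplest case of their norm formula. The $q$-Dyson orthogonality problem \cite{Zhou1,Zhou2,HJZ} asks for a comparable theory when the $a_i$ are arbitrary. To approach it, Kadell \cite{kadell} considered
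\[
D_{v,\lambda}(a):=\CT_x x^{-v}h_\lambda\big(x^{(a)}\big)\Delta .
\]
Here $v\in\mathbb{Z}^n$, $h_\lambda=h_{\lambda_1}h_{\lambda_2}\cdots$ is a product of complete symmetric functions, and $x^{(a)}$ is the alphabet with letters $q^jx_i$, where $1\leq i\leq n$ and $0\leq j<a_i$.

Kadell's conjecture for $\lambda=(r)$ was corrected and proved by K\'arolyi, Lascoux and Warnaar \cite{KLW}. They also evaluated $D_{v,v^+}(a)$ for compositions $v$ with distinct entries, where $v^+$ is the decreasing rearrangement of $v$. Write $s^{(i)}$ for the sequence $s$ with its $i$th entry deleted, and $|s|$ for the sum of the entries of $s$. Extending \cite{Zhou1}, Zhou \cite{Zhou2} showed that
\begin{equation}\label{e-Zhou}
D_{v,v^+}(a)=\sum_{i:\,v_i=r}q^{a_{i+1}+\cdots+a_n}\qbinom{|a|+r-1}{a_i-1}D_{v^{(i)},(v^{(i)})^+}\big(a^{(i)}\big)
\end{equation}
for every composition $v$ with largest entry $r>0$. His main theorem results from iterating \eqref{e-Zhou} until all the entries $r$ have been removed. Recently, Huang, Jiang and Zhou \cite{HJZ} extended this to a product with two classes of variables. Their recursions also require $\lambda_1$ to take an extreme value determined by $v$.

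In this paper we first remove all restrictions on $v$ and $\lambda$. We work with the deformation
\[
\Delta(\tau):=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-1}(1-\tau_{ij}x_j/x_i)
\]
introduced in \cite{KLW}, and define $D_{v,\lambda}(a,\tau)$ by using $\Delta(\tau)$ in place of $\Delta$. The choice $\tau_{ij}=q^{a_j}$ gives $D_{v,\lambda}(a)$. If in this choice we replace $\tau_{ij}$ by $0$ for $i\leq n_0<j$, we get the constant term of \cite{HJZ}, whose parameters $\widetilde a$ are our $a$. For $i\neq l$ define $G_{il}$ and $C_{il}$ by
\[
G_{il}(z)=\sum_{m\geq0}C_{il}(m)z^m:=(q^{1-a_l}z)_{a_i+a_l-1}\times
\begin{cases}\tau_{il}-z&\text{if $i<l$,}\\ 1-\tau_{li}z&\text{if $i>l$.}\end{cases}
\]
For $n=0$ we let $D_{v,\lambda}$ be $1$ if $\lambda=0$ and $0$ otherwise. Zeros may always be appended to $\lambda$.

\begin{theorem}\label{Thm-rec}
Let $v\in\mathbb{Z}^n$ and let $\lambda=(\lambda_1,\dots,\lambda_p)$ be a composition. Then
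\begin{multline}\label{e-rec}
D_{v,\lambda}(a,\tau)=\sum_{i=1}^n\sum_{m,k,c}\qbinom{|a|+\lambda_1+|k|-1}{a_i-1}
\prod_{l\neq i}\bigg(C_{il}(m_l)\,q^{(1-a_l)k_l}\frac{(q^{a_l})_{k_l}}{(q)_{k_l}}\bigg)
\prod_{s=2}^p\frac{(q^{a_i})_{c_s}}{(q)_{c_s}}\\
\times D_{v^{(i)}+m+k,\,\lambda^{(1)}-c}\big(a^{(i)},\tau^{(i)}\big).
\end{multline}
The inner sum is over compositions $m=(m_l)_{l\neq i}$, $k=(k_l)_{l\neq i}$ and $c=(c_2,\dots,c_p)$ with $c_s\leq\lambda_s$ and $|m|+|k|+|c|=v_i-\lambda_1$, and $\tau^{(i)}$ consists of the $\tau_{jl}$ with $j,l\neq i$.
\end{theorem}

For $\tau_{ij}=q^{a_j}$ every coefficient in \eqref{e-rec} is a product, since then
\begin{equation}\label{e-C}
C_{il}(m)=(-1)^mq^{\binom m2-ma_l}\qbinom{a_i+a_l}{m}\times
\begin{cases}q^{a_l}&\text{if $i<l$,}\\ q^m&\text{if $i>l$.}\end{cases}
\end{equation}
If moreover $\lambda=v^+$, then $m$, $k$ and $c$ vanish and we recover \eqref{e-Zhou}. Iterating \eqref{e-rec} expresses every $D_{v,\lambda}(a)$ as a sum of products whose number of terms is independent of $a$. For example, $D_{(2,0),(1,1)}(1,1)=-(1+q)+q+q=q-1$.

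Cai \cite{cai} proved that $D_{v,\lambda}(a)=0$ unless $v^+\geq\lambda$ in dominance order. Zhou \cite[Section 1]{Zhou1} suggested that the converse is true, and checked it by computer for two variables and $|v|\leq23$. For $v\in\mathbb{Z}^n$ the converse has to be read as a statement about a function of $a$, because, for instance, $D_{(k+1,-k),(1)}(a)=0$ whenever $a_1<k$. Our second theorem proves it. It holds even for $q=1$.

\begin{theorem}\label{Thm-nonzero}
Let $v\in\mathbb{Z}^n$ and let $\lambda$ be a partition with $|\lambda|=|v|$. The following are equivalent.
\begin{enumerate}
\item[(i)] $v^+\geq\lambda$.
\item[(ii)] $D_{v,\lambda}(a)\neq0$ for some $a$.
\item[(iii)] $D_{v,\lambda}(a)\neq0$ for all $a$ outside a finite union of affine hyperplanes.
\item[(iv)] $D_{v,\lambda}(a)|_{q=1}\neq0$ for some $a$.
\end{enumerate}
\end{theorem}

We have not been able to decide whether exceptional $a$ really occur in (iii) when $v$ is a composition. Two cases in which they do not occur are noted at the end of Section~\ref{sec-nonzero}.

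Our third theorem concerns the orthogonality problem itself. On Laurent polynomials over $\mathbb{Q}(q)$ define the bilinear form
\[
\ip fg:=\CT_x f(x_1,\dots,x_n)\,g(x_1^{-1},\dots,x_n^{-1})\,\Delta .
\]
For weakly decreasing $\mu,\lambda\in\mathbb{Z}^n$ with $|\mu|=|\lambda|$, write $\mu\prec\lambda$ if $\mu_k>\lambda_k$ at the last index $k$ where they differ. Let $\Orb(\lambda)$ be the set of rearrangements of $\lambda$.

Given $u\in\mathbb{Z}^n$, let $r_1>\dots>r_d$ be its distinct entries and let $U_s:=\{i:u_i=r_s\}$. With $a_J:=\sum_{j\in J}a_j$, put $\sigma_{sl}:=r_s-r_l+a_{U_{s+1}}+\cdots+a_{U_{l-1}}$ for $s<l$, and
\begin{equation}\label{e-N}
N_u:=\frac{\prod_{s=1}^d(q)_{a_{U_s}}}{\prod_{i=1}^n(q)_{a_i}}
\prod_{1\leq s<l\leq d}\frac{(q)_{\sigma_{sl}-1}\,(q)_{\sigma_{sl}+a_{U_s}+a_{U_l}}}{(q)_{\sigma_{sl}+a_{U_s}}\,(q)_{\sigma_{sl}+a_{U_l}}}\,\Pi_{sl}.
\end{equation}
Here $\Pi_{sl}:=1$ unless $\max U_s<\min U_l$, in which case
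\[
\Pi_{sl}:=\prod_{\substack{J\subseteq U_s\cup U_l\\|J|\leq|U_l|}}(1-q^{\sigma_{sl}+a_J})\bigg/\prod_{\substack{J\subseteq U_s\cup U_l\\|J|>|U_s|}}(1-q^{\sigma_{sl}+a_J}).
\]

\begin{theorem}\label{Thm-orth}
For every $a$ there are unique Laurent polynomials $E_u$ and $P_u$ $(u\in\mathbb{Z}^n)$, both of the form $x^u+\sum_{v^+\prec u^+}c_vx^v$, such that $\ip{E_u}{P_v}=0$ whenever $u^+\neq v^+$. Every monomial $x^v$ of $P_u-x^u$ satisfies $v^+<u^+$ in dominance order. For every weakly decreasing $\lambda\in\mathbb{Z}^n$,
\begin{equation}\label{e-norm}
\det_{u,v\in\Orb(\lambda)}\ip{E_u}{P_v}=\prod_{u\in\Orb(\lambda)}N_u.
\end{equation}
\end{theorem}

For $\lambda=0$ this is \eqref{q-Dyson}. For equal parameters, the nonsymmetric Macdonald polynomials and their images under $q\mapsto1/q$ are biorthogonal \cite{cherednik}. By uniqueness they differ from the $E_u$ and $P_u$ by unitriangular changes of basis within each orbit, so \eqref{e-norm} is the product of their norms over $\Orb(\lambda)$. For general $a$ we claim orthogonality only between different orbits, and a product formula only for the determinant.

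Call $\mathcal B\subseteq\mathbb{Z}^n$ \emph{saturated} if $v\in\mathcal B$ and $u^+\leq v^+$ imply $u\in\mathcal B$.

\begin{cor}\label{cor-det}
For every finite saturated set $\mathcal B$,
\[
\det_{u,v\in\mathcal B}\Big(\CT_x x^{u-v}\Delta\Big)=\prod_{u\in\mathcal B}N_u.
\]
\end{cor}

For example, let $n=2$ and $\mathcal B=\{(j,r-j):0\leq j\leq r\}$. Then the product is $\prod_{j=0}^r(q)_j(q)_{j+a_1+a_2}/\big((q)_{j+a_1}(q)_{j+a_2}\big)$, which is MacMahon's generating function for plane partitions in a box.

All three proofs start from Cai's idea \cite{cai} of splitting by partial fractions, which is also the method of \cite{Zhou2,Zhou3,HJZ}. For Theorem~\ref{Thm-nonzero} we continue the iterated recursion to negative $a$, and find a multiple residue in which no cancellation can occur. For Theorem~\ref{Thm-orth} we use alphabets with one extra letter. For equal parameters these come from the kernel of Mimachi and Noumi \cite{MN}, and similar alphabets were used for general $a$ by Zhou \cite{Zhou3}.

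Section~\ref{sec-notation} fixes notation and Section~\ref{sec-split} contains the splitting formula. Theorems~\ref{Thm-rec} and~\ref{Thm-nonzero} are proved in Sections~\ref{sec-rec} and~\ref{sec-nonzero}. In Section~\ref{sec-prelim} we evaluate two determinants, and in Section~\ref{sec-orth} we use them to prove Theorem~\ref{Thm-orth} and Corollary~\ref{cor-det}.

\section{Basic notation}\label{sec-notation}

We write $[n]:=\{1,\dots,n\}$, and $\chi(\cdot)$ is $1$ or $0$ according as its argument is true or false. A composition is a finite sequence of non-negative integers, and $\supp v:=\{i:v_i\neq0\}$. For weakly decreasing integer sequences $\mu=(\mu_1,\dots,\mu_n)$ and $\lambda$, the relation $\mu\geq\lambda$ means that $|\mu|=|\lambda|$ and $\mu_1+\cdots+\mu_k\geq\lambda_1+\cdots+\lambda_k$ for all $k\leq n$. In $\mathbb{Z}^n$, $\mu<\lambda$ implies $\mu\prec\lambda$. Also $\mu\prec\lambda$ implies $\mu_n\geq\lambda_n$, so only finitely many $\mu$ precede a given $\lambda$.

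Put $t_i:=q^{a_i}$. For a set $S$ we write $t_S:=\prod_{i\in S}t_i$, and similarly for other families of variables (but $a_S$ is a sum). We abbreviate $S\setminus\{i\}$ to $S\setminus i$. For $i\neq\kappa$, the cyclic interval $(i\to\kappa)$ is $\{l:i<l<\kappa\}$ if $i<\kappa$, and $\{l:l>i\text{ or }l<\kappa\}$ if $i>\kappa$. By telescoping,
\begin{equation}\label{e-tel}
\sum_{i\in S}(1-t_i)\,t_{S\cap(i\to\kappa)}=1-t_S\qquad\text{for $\kappa\notin S$.}
\end{equation}

The $q$-binomial coefficient is $\qbinom bm:=(q^{b-m+1})_m/(q)_m$. We need the two expansions
\begin{equation}\label{e-qbin}
(z)_b=\sum_{m\geq0}q^{\binom m2}\qbinom bm(-z)^m,\qquad
\frac1{(z)_b}=\sum_{k\geq0}\frac{(q^b)_k}{(q)_k}z^k.
\end{equation}
The first of them, with $z=q^{M+1}$, gives (see \cite[Proposition 4.1]{Zhou2})
\begin{equation}\label{e-sum}
\sum_{j=0}^b\frac{q^{jM}}{(q^{-j})_j(q)_{b-j}}=\qbinom{M+b}{b}.
\end{equation}
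Finally, reversing the order of the factors gives
\begin{equation}\label{e-rev}
(q^{-j}/z)_b=(-z)^{-b}q^{\binom b2-jb}(q^{j+1-b}z)_b.
\end{equation}

For $S\subseteq[n]$, let $\Delta_S$ and $\Delta_S(\tau)$ be the products over the pairs $i<j$ in $S$. Let $\ip fg_S$ be the form with weight $\Delta_S$, where any variable $x_i$ with $i\notin S$ occurring in the polynomial $f$ is first set to $0$. Every result proved for $[n]$ applies to $S$ with the induced order.

\section{A splitting formula}\label{sec-split}

Fix $\kappa\in[n+1]$, and put $e_l:=\chi(l>\kappa)$ and $b_l:=a_l+\chi(l=\kappa)$. For $S\subseteq[n]$ define the alphabet
\[
Y_\kappa^S:=\{q^{e_l+j}x_l:\ l\in S,\ 0\leq j<b_l\},\qquad Y_\kappa:=Y_\kappa^{[n]}.
\]
Thus $Y_{n+1}=x^{(a)}$. The case $\kappa=n+1$, $\tau_{ij}=t_j$ of the next result is Cai's formula \cite{cai}.

\begin{prop}\label{prop-split}
Suppose that $\kappa=n+1$, or that $\tau_{ij}=t_j$ for all $i<j$. For $S\neq\emptyset$ and $r\geq0$,
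\begin{equation}\label{e-split}
h_r(Y^S_\kappa)\,\Delta_S(\tau)=\sum_{i\in S}x_i^r\,H_i\,\Delta_{S\setminus i}(\tau),
\end{equation}
where, with $z_l:=x_i/x_l$ and $j_l:=j+e_i-e_l$,
\begin{equation}\label{e-H}
H_i=\sum_{j=0}^{b_i-1}\frac{q^{(j+e_i)r}}{(q^{-j})_j(q)_{b_i-1-j}}
\prod_{l\in S\setminus i}(-z_l/t_l)^{b_l-a_l}\,q^{j_lb_l}\frac{G_{il}(z_l)}{(q^{j_l+1-b_l}z_l)_{b_l}}.
\end{equation}
Each $H_i$ is a polynomial in the $z_l$.
\end{prop}

\begin{proof}
For a non-empty alphabet $Y$ of distinct letters, partial fractions give
\[
h_r(Y)=\sum_{y\in Y}y^r\prod_{y'\neq y}(1-y'/y)^{-1}.
\]
For $y=q^{e_i+j}x_i$ the denominator is $(q^{-j})_j(q)_{b_i-1-j}\prod_{l\in S\setminus i}(q^{-j_l}/z_l)_{b_l}$. The factors of $\Delta_S(\tau)$ that contain both $x_i$ and $x_l$ multiply to $(1/z_l)_{a_l}(qz_l)_{a_i-1}$ times $\tau_{il}-z_l$ if $i<l$, or times $1-\tau_{li}z_l$ if $i>l$. By \eqref{e-rev} this is $(-z_l)^{-a_l}q^{\binom{a_l}2}G_{il}(z_l)$. Applying \eqref{e-rev} to the denominator as well, we obtain \eqref{e-split} and \eqref{e-H}.

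The last denominator in \eqref{e-H} is the product of $1-q^\gamma z_l$ over $j_l+1-b_l\leq\gamma\leq j_l$. If $\kappa=n+1$, then $1-a_l\leq\gamma\leq a_i-1$, so it divides $G_{il}(z_l)$. If $\tau_{ij}=t_j$, then
\begin{equation}\label{e-G}
G_{il}(z)=\begin{cases}t_l\,(q^{-a_l}z)_{a_i+a_l}&\text{if $i<l$,}\\(q^{1-a_l}z)_{a_i+a_l}&\text{if $i>l$.}\end{cases}
\end{equation}
Since $e_l+b_l=a_l+\chi(l\geq\kappa)$, we have
\[
1-a_l+\chi(i>\kappa)-\chi(l\geq\kappa)\leq\gamma\leq a_i-1+\chi(i\geq\kappa)-\chi(l>\kappa).
\]
Hence $-a_l\leq\gamma\leq a_i-1$ for $i<l$, and $1-a_l\leq\gamma\leq a_i$ for $i>l$. So the denominator again divides $G_{il}(z_l)$.
\end{proof}

We record two consequences for $\tau_{ij}=t_j$. The first is Cai's vanishing theorem, extended to the alphabets $Y_\kappa$.

\begin{lem}\label{lem-van}
Let $\lambda$ be a composition, $\kappa_1,\kappa_2,\ldots\in[n+1]$ and $v\in\mathbb{Z}^S$. If $\ip{\prod_sh_{\lambda_s}(Y_{\kappa_s})}{x^v}_S\neq0$, then $v^+\geq\lambda^+$.
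\end{lem}

\begin{proof}
By homogeneity $|v|=|\lambda|$. We show by induction on $|S|$ that $S$ has an ordering $w_1,w_2,\dots$ with $v_{w_1}+\cdots+v_{w_k}\geq\lambda_1+\cdots+\lambda_k$ for all $k\leq|S|$. This suffices, since the factors may be permuted.

Apply \eqref{e-split} to the first factor. In the $i$th term, expand the $s$th factor, $s\geq2$, as a linear combination of the $x_i^{c_s}h_{\lambda_s-c_s}(Y^{S\setminus i}_{\kappa_s})$. We see that for some $i$ and some compositions $m,c$ we have $v_i=\lambda_1+|m|+|c|$, and the pair $(v^{(i)}+m,\lambda^{(1)}-c)$ satisfies the hypothesis for $S\setminus i$. Take $w_1=i$, followed by the ordering given by induction.
\end{proof}

For $i\in S$ and a parameter $Z$, put
\[
\omega_\kappa(S,i):=\begin{cases}\chi(i=\kappa)&\text{if $\kappa\in S$,}\\[1mm]
Z^{\chi(i>\kappa)}\,t_{S\cap(i\to\kappa)}\,\dfrac{1-t_i}{1-Zt_S}&\text{if $\kappa\notin S$.}\end{cases}
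\]
For equal $t_i$, weights of this form appear in the multiline queues of \cite{CMW}.

\begin{lem}\label{lem-top}
Let $f$ be a polynomial, $S\neq\emptyset$, $r\geq0$, and let $v\in\mathbb{Z}^S$ have no entry larger than $r$. Then, with $Z=q^r$,
\[
\ip{h_r(Y_\kappa)f}{x^v}_S=\sum_{i\in S:\,v_i=r}\qbinom{a_S+r}{a_i}\,\omega_\kappa(S,i)\,\ip{f}{x^vx_i^{-r}}_{S\setminus i}.
\]
\end{lem}

\begin{proof}
As $H_if$ is a polynomial in $x_i$, the $i$th term of \eqref{e-split} contributes only if $v_i=r$, and then we may set $x_i=0$ in $H_if$. This kills $H_i$ if $\kappa\in S\setminus i$. Otherwise we use $G_{il}(0)=t_l^{\chi(l>i)}$ and \eqref{e-sum}. For $\kappa=i$ we get $H_i|_{x_i=0}=\qbinom{a_S+r}{a_i}$. For $\kappa\notin S$ we get
\[
H_i|_{x_i=0}=q^{re_i}\qbinom{a_S+r-1}{a_i-1}\prod_{l\in S\setminus i}t_l^{\,e_i-e_l+\chi(l>i)},
\]
and the exponent of $t_l$ is $\chi\big(l\in(i\to\kappa)\big)$.
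\end{proof}

\section{Proof of Theorem~\ref{Thm-rec}}\label{sec-rec}

Take $S=[n]$, $\kappa=n+1$ and $r=\lambda_1$ in Proposition~\ref{prop-split}. Then
\[
H_i=\sum_{j=0}^{a_i-1}\frac{q^{j(\lambda_1+|a|-a_i)}}{(q^{-j})_j(q)_{a_i-1-j}}\prod_{l\neq i}\frac{G_{il}(z_l)}{(q^{j+1-a_l}z_l)_{a_l}}.
\]
Since $H_i$ is a polynomial in the $z_l$, it equals its power series expansion. We expand the denominators by \eqref{e-qbin} and sum over $j$ by \eqref{e-sum}. This gives
\[
H_i=\sum_{m,k}\qbinom{|a|+\lambda_1+|k|-1}{a_i-1}\prod_{l\neq i}C_{il}(m_l)\,q^{(1-a_l)k_l}\frac{(q^{a_l})_{k_l}}{(q)_{k_l}}\Big(\frac{x_i}{x_l}\Big)^{m_l+k_l}.
\]
By \eqref{e-qbin} we also have, for $s\geq2$,
\[
h_{\lambda_s}\big(x^{(a)}\big)=\sum_{c_s=0}^{\lambda_s}\frac{(q^{a_i})_{c_s}}{(q)_{c_s}}\,x_i^{c_s}\,h_{\lambda_s-c_s}\big(Y_{n+1}^{[n]\setminus i}\big).
\]
Multiply the $i$th term of \eqref{e-split} by these expansions and by $x^{-v}$. The constant term in $x_i$ selects the finitely many terms with $|m|+|k|+|c|=v_i-\lambda_1$. Taking the constant term in the other variables yields \eqref{e-rec}. Formula \eqref{e-C} follows from \eqref{e-G} and \eqref{e-qbin}. \qed

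\section{Proof of Theorem~\ref{Thm-nonzero}}\label{sec-nonzero}

We first iterate \eqref{e-rec}. Write $\lambda=(\lambda_1,\dots,\lambda_p)$ with $p\geq n$, and let $x_{w(s)}$ be the variable removed at step $s$. The resulting terms are indexed by permutations $w$ of $[n]$ and arrays of non-negative integers $m_{sl},k_{sl}$ $(s<l\leq n)$ and $c_{sl}$ $(s\leq n,\ s<l\leq p)$. With
\[
\mu_s:=\lambda_s-\sum_jc_{js}+\sum_lk_{sl}\qquad(s\leq n),
\]
the conditions on these arrays are
\begin{equation}\label{e-cond}
\begin{gathered}
\sum_jc_{js}\leq\lambda_s\quad(s\leq n),\qquad\sum_jc_{js}=\lambda_s\quad(s>n),\\
v_{w(s)}+\sum_j(m_{js}+k_{js})=\mu_s+\sum_lm_{sl}+\sum_lc_{sl}\quad(s\leq n).
\end{gathered}
\end{equation}
This index set is finite and does not depend on $a$. Note that $\mu_s\geq0$ and
\begin{equation}\label{e-parity}
|\mu|=|\lambda|-|c|+|k|.
\end{equation}

Put $A_s:=a_{w(s)}+\cdots+a_{w(n)}$ and $A_{n+1}:=0$. The $q$-binomial coefficient produced at step $s$ is
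\begin{equation}\label{e-step}
\qbinom{A_s+\mu_s-1}{a_{w(s)}-1}=\qbinom{A_s}{a_{w(s)}}\frac{(1-q^{a_{w(s)}})\,(q^{A_s})_{\mu_s}}{(1-q^{A_s})\,(q^{A_{s+1}+1})_{\mu_s}}.
\end{equation}
Together with \eqref{e-C}, this shows that
\begin{equation}\label{e-rat}
D_{v,\lambda}(a)=\frac{(q)_{|a|}}{(q)_{a_1}\cdots(q)_{a_n}}\,R_{v,\lambda}(q,q^{a_1},\dots,q^{a_n}),
\end{equation}
where $R_{v,\lambda}$ is a rational function independent of $a$, whose denominator vanishes for no positive $a$. For $\lambda=0$ this rationality is known, see \cite{EZ}.

Now let $q\to1$, and write $y^{\overline k}:=y(y+1)\cdots(y+k-1)$. By \eqref{e-C} and \eqref{e-step},
\[
D_{v,\lambda}(a)|_{q=1}=\frac{|a|!}{(a_1-1)!\cdots(a_n-1)!}\,F(a),
\]
where $F$ is the sum, subject to \eqref{e-cond}, of the rational functions
\begin{equation}\label{e-term}
\frac{A_1^{\overline{\mu_1}}}{A_1\,\mu_n!}\prod_{s=2}^n\frac{A_s^{\overline{\mu_s}}}{A_s^{\overline{\mu_{s-1}+1}}}
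\prod_{s<l\leq n}\frac{(-a_{w(s)}-a_{w(l)})^{\overline{m_{sl}}}\;a_{w(l)}^{\overline{k_{sl}}}}{m_{sl}!\,k_{sl}!}
\prod_{\substack{s\leq n\\s<l\leq p}}\frac{a_{w(s)}^{\overline{c_{sl}}}}{c_{sl}!}.
\end{equation}

\begin{prop}\label{prop-F}
If $v$ is weakly decreasing and $v\geq\lambda$, then $F$ is a non-zero rational function of $a_1,\dots,a_n$.
\end{prop}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. Put
\[
\nu_s:=\lambda_s+\chi(v_s>\lambda_s)\quad(s<n),\qquad\nu_n:=0.
\]
This sequence is weakly decreasing, because $\lambda_{s-1}=\lambda_s$ and $v_s>\lambda_s$ imply $v_{s-1}>\lambda_{s-1}$. Use the coordinates $y_s:=a_s+\cdots+a_n$. We take the residue of $F$ at $y_n=-\nu_{n-1}$, then at $y_{n-1}=-\nu_{n-2}$, and so on, ending at $y_2=-\nu_1$. We show in three steps that the result is not zero.

\emph{Only the identity permutation contributes.} Suppose that $w$ is not the identity, and let $s\geq2$ be the largest index with $w(s)\neq s$. For $j>s$ we have $A_j=y_j$. For $j\leq s$ we have $A_j=a_J+a_{s+1}+\cdots+a_n$, where $J\subseteq[s]$ is non-empty and $J\neq\{s\}$. Hence the first $n-s$ residues of \eqref{e-term} are taken at poles of order at most one, and they fix $a_{s+1},\dots,a_n$. The linear factors left in the denominator have the form $a_J+\text{const}$ with $J\neq\{s\}$. The next residue is taken along a hyperplane $a_s=\text{const}$, so it vanishes.

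\emph{All contributions have the same sign.} Let $w$ be the identity. The residue of $y_s^{\overline{\mu_s}}/y_s^{\overline{\mu_{s-1}+1}}$ at $y_s=-\nu_{s-1}$ is
\begin{equation}\label{e-res}
\frac{(-1)^{\nu_{s-1}-\mu_s}}{(\nu_{s-1}-\mu_s)!\,(\mu_{s-1}-\nu_{s-1})!}\qquad\text{if $\mu_s\leq\nu_{s-1}\leq\mu_{s-1}$,}
\end{equation}
and is zero otherwise. The other factors of \eqref{e-term} are evaluated at the non-positive integers $a_s=\nu_s-\nu_{s-1}$, $2\leq s\leq n$. Give the remaining variable $a_1$ a negative integer value of sufficiently large modulus. Then $A_1^{\overline{\mu_1}}/A_1$ is non-zero with sign $(-1)^{\mu_1-1}$, and for all $j\geq0$
\[
(-a_s-a_l)^{\overline j}\geq0,\qquad(-1)^ja_s^{\overline j}\geq0.
\]
So every non-zero contribution has sign $(-1)^{1+|\nu|+|\mu|+|k|+|c|}$. By \eqref{e-parity} this is $(-1)^{1+|\nu|+|\lambda|}$, which is the same for all terms.

\emph{Some contribution is non-zero.} Put $\delta_s:=v_s-\lambda_s$ for $s<n$, and $\delta_n:=v_n-\lambda_n-\cdots-\lambda_p$. Since $v\geq\lambda$, the partial sums of $\delta$ are non-negative and $|\delta|=0$. Therefore $\delta$ is a sum of vectors $\mathbf e_s-\mathbf e_l$ with $s<l$ and $\delta_s>0>\delta_l$, where the $\mathbf e_s$ are the unit vectors. For $\delta_s>0$ let $\eta(s)$ be the least $\eta>s$ with $\delta_\eta\leq0$. For such an $\eta$ we have $\nu_{\eta-1}=\lambda_{\eta-1}+1>\nu_\eta$, so that
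\begin{equation}\label{e-hub}
a_{\eta(s)}\leq-1.
\end{equation}
In each summand $\mathbf e_s-\mathbf e_l$ we have $\eta(s)\leq l$. Rewrite it as $(\mathbf e_s-\mathbf e_{\eta(s)})+(\mathbf e_{\eta(s)}-\mathbf e_l)$. We obtain $\delta=\sum_{s<l}M_{sl}(\mathbf e_s-\mathbf e_l)$ with integers $M_{sl}\geq0$. Here $M_{s,\eta(s)}\geq1$ whenever $\delta_s>0$, and by \eqref{e-hub} $a_s+a_l\leq-1$ whenever $M_{sl}>0$.

Set $k_{s,\eta(s)}=1$ for $\delta_s>0$ and $c_{nl}=\lambda_l$ for $l>n$. Let all other entries of $k$ and $c$ be zero, and let $m=M-k$. Then \eqref{e-cond} holds, $\mu_s=\nu_s$ for $s<n$, and $\mu_n=\lambda_n\leq\nu_{n-1}$. Thus all the residues \eqref{e-res} are non-zero. The factors involving $m$ and $k$ are non-zero by the preceding paragraph. Those involving $c$ are non-zero because $-a_n=\nu_{n-1}\geq\lambda_l$ for $l>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-nonzero}]
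Each of (iii) and (iv) implies (ii), and (ii) implies (i) by Lemma~\ref{lem-van}.

Assume (i). For $q=1$ the constant term is unchanged when $v$ and $a$ are permuted simultaneously, so we may take $v=v^+$. A non-zero rational function cannot vanish at all positive integer points. Hence Proposition~\ref{prop-F} gives (iv).

Assume (ii). Then the numerator of $R_{v,\lambda}$ in \eqref{e-rat} is a non-zero linear combination of monomials $q^jt_1^{\alpha_1}\cdots t_n^{\alpha_n}$. Outside finitely many affine hyperplanes the exponents $j+\alpha_1a_1+\cdots+\alpha_na_n$ are distinct. This gives (iii).
\end{proof}

Let $v$ be a composition with $v^+\geq\lambda$. At $q=0$, the coefficient of $\prod_{i<j,\,v_i>v_j}\tau_{ij}$ in $D_{v,\lambda}(a,\tau)$ is, after relabelling the variables,
\[
\CT_xx^{-v^+}h_\lambda(x_1,\dots,x_n)\prod_{i<j}(1-x_j/x_i).
\]
This is the Kostka number $K_{v^+\lambda}>0$. So there are no exceptional $a$ when the $\tau_{ij}$ are indeterminates. If $v$ is weakly increasing, the product of the $\tau_{ij}$ is empty, and there are none for $D_{v,\lambda}(a)$ itself.

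\section{Preliminaries for the proof of Theorem~\ref{Thm-orth}}\label{sec-prelim}

For a composition $u=(u_1,\dots,u_n)$ put
\[
g_u:=h_{u_1}(Y_1)\cdots h_{u_n}(Y_n).
\]
By Lemma~\ref{lem-van}, $\ip{g_u}{x^v}=0$ unless $v^+\geq u^+$. The next lemma is a variant of the main theorem of \cite{Zhou3}, which treats partitions $u$ with slightly different alphabets. We keep the notation $r_s$, $U_s$ of \eqref{e-N}.

\begin{lem}\label{lem-g}
If $v^+=u^+$, then $\ip{g_u}{x^v}=\chi(u=v)\,\varepsilon_u$, where
\begin{equation}\label{e-eps}
\varepsilon_u:=\frac1{\prod_i(q)_{a_i}}\prod_{s=1}^d\frac{(q)_{r_s+a_{U_s}+\cdots+a_{U_d}}}{(q)_{r_s+a_{U_{s+1}}+\cdots+a_{U_d}}}.
\end{equation}
The form $\ip\cdot\cdot$ is non-degenerate on the space of homogeneous polynomials of a given degree that are divisible by $x_1\cdots x_n$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-top} to the $n$ factors of $g_u$ in order of decreasing degree. The factor $h_{u_\kappa}(Y_\kappa)$ can only remove the index $\kappa$, and this requires $v_\kappa=u_\kappa$. The $q$-binomial coefficients multiply to $\varepsilon_u$.

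It follows that the matrix $(\ip{g_u}{x^v})$, indexed by the compositions of a given size, is triangular and invertible. So the form is non-degenerate on the homogeneous polynomials of each degree. It is unchanged when both arguments are multiplied by $x_1\cdots x_n$.
\end{proof}

Let $I\subseteq[n]$. Until the end of the proof of Lemma~\ref{lem-B}, we regard $Z$ and the $t_i$ as indeterminates. Let $y_i$ $(i\in I)$ be commuting variables. For $T\subseteq I$ define a linear functional $\psi_T$ on the homogeneous polynomials of degree $|T|$ in the $y_i$ by
\begin{equation}\label{e-psi}
\psi_\emptyset(1):=1,\qquad\psi_T(y_jf):=\sum_{i\in T}\omega_j(T,i)\,\psi_{T\setminus i}(f).
\end{equation}
We must check that the value on a monomial does not depend on the order of its factors. For $t_i=q^{a_i}$ and $Z=q^r$, Lemma~\ref{lem-top} gives
\[
\ip{h_r(Y_{j_1})\cdots h_r(Y_{j_{|T|}})}{x_T^r}_T=\frac{(q)_{r+a_T}}{(q)_r\prod_{i\in T}(q)_{a_i}}\,\psi_T(y_{j_1}\cdots y_{j_{|T|}}),
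\]
and the left-hand side is symmetric in the $j$'s. As this holds for all positive integers $a_i$ and $r$, the symmetry holds identically.

\begin{lem}\label{lem-B}
Let $m=|I|$ and $0\leq k\leq m$. Let $B_{I,k}$ be the matrix $(\psi_T(y_U))_{U,T}$, indexed by the $k$-element subsets of $I$. Then
\begin{equation}\label{e-detB}
\det B_{I,k}=(1-Z)^{\binom mk}\prod_{\substack{J\subseteq I\\|J|>k}}(1-Zt_J)\bigg/\prod_{\substack{J\subseteq I\\|J|\leq m-k}}(1-Zt_J).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $m$. Both sides are $1$ for $k=0$ and $k=m$, so let $0<k<m$. Write $B=B_{I,k}$ and $\rho=\binom mk$. Let $\mathcal R$ be the ring obtained from $\mathbb{Q}[Z,t_i:i\in I]$ by inverting the irreducible polynomials $1-Zt_J$ with $J\neq\emptyset$. All the weights $\omega$ lie in $\mathcal R$.

We first show that $\det B$ is a product of factors $1-Zt_J$. By \eqref{e-psi}, $\psi_T(f)=\psi_I(y_{I\setminus T}f)$. For homogeneous $f$, write $f\equiv0$ if $\psi_I(fg)=0$ for all $g$ of the complementary degree. Then \eqref{e-psi} with $T=I\setminus U$ says that
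\begin{equation}\label{e-straight}
y_jy_U\equiv\sum_{i\in I\setminus U}\omega_j(I\setminus U,i)\,y_iy_U\qquad(j\in U\subsetneq I).
\end{equation}
Hence every monomial of degree $k$ is congruent to an $\mathcal R$-linear combination of squarefree monomials. Put
\[
\beta_j:=y_j-\sum_{l\in I\setminus j}\omega_j(I\setminus j,l)\,y_l.
\]
The case $U=\{j\}$ of \eqref{e-straight} is $y_j\beta_j\equiv0$. So $\psi_T(\beta_U)=0$ whenever $|U|=|T|$ and $U\neq T$. Using this and \eqref{e-psi}, we find for $j\in T$ that
\[
\psi_T(\beta_T)=\Big(1-\sum_{l\in I\setminus T}\omega_j(I\setminus j,l)\,\omega_l(T,j)\Big)\psi_{T\setminus j}(\beta_{T\setminus j}).
\]
For $l\in I\setminus T$ we have $t_{I\cap(l\to j)}\,t_{T\cap(j\to l)}=t_{T\setminus j}\,t_{(I\setminus T)\cap(l\to j)}$. By \eqref{e-tel}, the bracket therefore equals
\[
1-\frac{Zt_{T\setminus j}(1-t_j)(1-t_{I\setminus T})}{(1-Zt_{I\setminus j})(1-Zt_T)}
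=\frac{(1-Zt_I)(1-Zt_{T\setminus j})}{(1-Zt_{I\setminus j})(1-Zt_T)}.
\]
Iterating, we get
\[
\psi_T(\beta_T)=\frac{1-Z}{1-Zt_T}\prod_{j\in T}\frac{1-Zt_I}{1-Zt_{I\setminus j}}.
\]
Expanding the $\beta_U$ in squarefree monomials, we obtain a matrix $C$ over $\mathcal R$ such that
\begin{equation}\label{e-CB}
CB=(1-Z)\times(\text{a diagonal matrix of units of $\mathcal R$}).
\end{equation}
By unique factorization, $\det B$ is a rational number times $\prod_{J\subseteq I}(1-Zt_J)^{n_J}$ for some integers $n_J$. The rational number is $1$, because $B$ is the identity matrix when $Z=0$ and all $t_i=1$.

Next we find $n_\emptyset$. At $Z=1$ all entries of $B$ equal $1$, by \eqref{e-tel} and \eqref{e-psi}. So $B$ has rank one there, and $n_\emptyset\geq\rho-1$. By \eqref{e-CB}, $C$ is singular at $Z=1$, while $\det C\det B$ vanishes there to order exactly $\rho$. Thus $n_\emptyset=\rho-1$, in agreement with \eqref{e-detB}.

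Finally set $t_i=1$ for one $i\in I$. Then $\omega_j(T,i)=0$ for $j\neq i$, so $\psi_T(y_U)=0$ if $i\in T\setminus U$. Hence $B$ becomes block triangular, and
\[
\det B_{I,k}\big|_{t_i=1}=\det B_{I\setminus i,k-1}\,\det B_{I\setminus i,k}.
\]
A comparison of exponents shows that the right-hand side of \eqref{e-detB} satisfies the same relation. Write the quotient of the two sides of \eqref{e-detB} as $\prod_J(1-Zt_J)^{\delta_J}$. By induction, $\delta_J+\delta_{J\cup\{i\}}=0$ for all $i\notin J$. Since $\delta_\emptyset=0$, all the $\delta_J$ vanish.
\end{proof}

We return to $t_i=q^{a_i}$. For a composition $v$ and a polynomial $f$ put
\[
\phi_v(f):=\ip f{x^v}_{\supp v}.
\]
By Lemma~\ref{lem-van}, $\phi_v(g_u)=0$ unless $v^+\geq u^+$. Let $\bar u$ be the restriction of $u$ to $\supp u$, and define $N_{\bar u}$ by \eqref{e-N} for the index set $\supp u$.

\begin{prop}\label{prop-M}
Let $\lambda\neq0$ be a partition with $\lambda_n=0$, and let $M_\lambda:=(\phi_v(g_u))_{u,v\in\Orb(\lambda)}$. Then
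\[
\det M_\lambda=\prod_{u\in\Orb(\lambda)}\frac{\varepsilon_uN_{\bar u}}{N_u}\neq0.
\]
\end{prop}

\begin{proof}
Let $r_1>\dots>r_d=0$ be the distinct entries of $\lambda$. Let $U_s$ and $V_s$ be the sets of positions of $r_s$ in $u$ and $v$, and put $L_s:=V_{s+1}\cup\dots\cup V_{d-1}$. Apply Lemma~\ref{lem-top} to the factors of $g_u$ of positive degree, in decreasing order. The factors indexed by $U_s$ remove exactly the indices in $V_s$, and leave $L_s$. Hence
\[
\phi_v(g_u)=\prod_{s<d}W_{r_s}(U_s,V_s,L_s),
\]
where $W_r(U,V,L)$ is the total weight of all the ways in which the factors $h_r(Y_\kappa)$, $\kappa\in U$, can remove $V$ from $V\cup L$.

This weight is zero if $U\cap L\neq\emptyset$. Otherwise put $\theta_j:=t_{L\cap[j]}$. For $i\in T\subseteq V$ and $\kappa\notin L$ we have
\[
\omega_\kappa(T\cup L,i)\big|_{Z=q^r}=\frac{\theta_\kappa}{\theta_i}\,\omega_\kappa(T,i)\big|_{Z=q^{r+a_L}}.
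\]
Therefore
\begin{equation}\label{e-W}
W_r(U,V,L)=\frac{(q)_{r+a_L+a_V}}{(q)_{r+a_L}\prod_{i\in V}(q)_{a_i}}\,\frac{\theta_U}{\theta_V}\,\psi_V(y_U)\big|_{Z=q^{r+a_L}}.
\end{equation}

For $s<d$ define a matrix $R_s$ indexed by $\Orb(\lambda)$ as follows. Its $(u,v)$ entry is $W_{r_s}(U_s,V_s,L_s)$ if $u$ arises from $v$ by permuting the entries $r_s$ and $0$ among themselves, and is zero otherwise. We claim that
\[
M_\lambda=R_{d-1}\cdots R_1.
\]
Indeed, a term of the $(u,v)$ entry of the product is a sequence $v=z^1,z^2,\dots,z^d=u$ in which step $s$ moves only the entries $r_s$ and $0$. So $z^s$ must have $r_j$ in the positions $U_j$ for $j<s$, and in the positions $V_j$ for $s\leq j<d$. Such a sequence is unique, it exists exactly when $U_s\cap L_s=\emptyset$ for all $s<d$, and its weight is then $\phi_v(g_u)$.

The matrix $R_s$ is block diagonal, a block being fixed by the positions of the entries other than $r_s$ and $0$. Within a block, $I=V_s\cup V_d$, $L_s$ and $r_s+a_{L_s}=\sigma_{sd}$ are constant. By \eqref{e-W} the block is $B_{I,|V_s|}$ at $Z=q^{\sigma_{sd}}$, conjugated by a diagonal matrix and with its columns rescaled. Each block contains exactly one $u$ with $\max U_s<\min U_d$. Lemma~\ref{lem-B} now gives
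\[
\det R_s=\prod_{u\in\Orb(\lambda)}\frac{(q)_{\sigma_{sd}+a_{U_s}}}{(q)_{\sigma_{sd}-1}\,\Pi_{sd}\prod_{i\in U_s}(q)_{a_i}}.
\]
On the other hand, since $r_d=0$, \eqref{e-eps} reads
\[
\varepsilon_u=\frac{(q)_{a_{U_d}}}{\prod_i(q)_{a_i}}\prod_{s<d}\frac{(q)_{\sigma_{sd}+a_{U_s}+a_{U_d}}}{(q)_{\sigma_{sd}+a_{U_d}}}.
\]
The quotient $N_u/N_{\bar u}$ consists of $(q)_{a_{U_d}}/\prod_{i\in U_d}(q)_{a_i}$ and the factors of \eqref{e-N} with $l=d$. Comparing these three expressions completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{Thm-orth}}\label{sec-orth}

We begin by constructing the $E_u$.

\begin{prop}\label{prop-E}
Let $\lambda\in\mathbb{Z}^n$ be weakly decreasing. For $u\in\Orb(\lambda)$ there are Laurent polynomials $E_u=x^u+\sum_{v^+\prec\lambda}c_vx^v$ such that $\ip{E_u}{x^v}=0$ unless $v^+\geq\lambda$, and
\[
\det_{u,v\in\Orb(\lambda)}\ip{E_u}{x^v}=\prod_{u\in\Orb(\lambda)}N_u.
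\]
\end{prop}

\begin{proof}
We use induction on $n$. The statement is unchanged when a constant is added to all the $\lambda_i$, so assume that $\lambda_n=0$. If $\lambda=0$, take $E_0=1$ and use Lemma~\ref{lem-g}. This covers $n=1$. Otherwise $\lambda$ has $k$ positive entries, where $0<k<n$.

Let $u\in\Orb(\lambda)$, and let $E_{\bar u}$ be the polynomial in the variables $x_i$, $i\in\supp u$, given by induction. All exponents in $E_{\bar u}$ are at least $\lambda_k\geq1$. Hence, for a composition $v$ with at most $k$ positive entries,
\begin{equation}\label{e-bar}
\phi_v(E_{\bar u})=0\quad\text{unless $\supp v=\supp u$ and $v^+\geq\lambda$.}
\end{equation}

Let $\Omega$ be the set of compositions $v$ of length $n$ with $v^+\geq\lambda$. Each of them has at most $k$ positive entries. The matrix $(\phi_v(g_z))_{z,v\in\Omega}$ is block triangular, and it is invertible by Proposition~\ref{prop-M}. So there is a linear combination
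\[
E_u=\sum_{z\in\Omega}C_{uz}\,g_z
\]
with $\phi_v(E_u)=\phi_v(E_{\bar u})$ for all $v\in\Omega$. By Lemma~\ref{lem-van}, $\ip{E_u}{x^v}=0$ unless $v^+\geq\lambda$.

Put $f:=E_u-E_{\bar u}$. By Lemma~\ref{lem-van} and \eqref{e-bar}, $\phi_v(f)=0$ for every composition $v$ with at most $k$ positive entries. Suppose that some monomial of $f$ involves at most $k$ variables, and choose one whose support $T$ is minimal. Setting $x_i=0$ in $f$ for $i\notin T$ leaves a non-zero homogeneous polynomial divisible by $x_T$. With respect to $\ip\cdot\cdot_T$, it is orthogonal to all monomials with support $T$. This contradicts Lemma~\ref{lem-g}. So every monomial $x^v$ of $f$ involves more than $k$ variables, and hence $v^+\prec\lambda$. Thus $E_u$ has the required form.

Let $C:=(C_{uz})_{u,z\in\Orb(\lambda)}$. For $v\in\Orb(\lambda)$, the $g_z$ with $z^+>\lambda$ contribute neither to $\phi_v(E_u)$ nor to $\ip{E_u}{x^v}$. So, as matrices indexed by $\Orb(\lambda)$,
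\[
\big(\phi_v(E_{\bar u})\big)=CM_\lambda,\qquad\big(\ip{E_u}{x^v}\big)=C\,\mathrm{diag}(\varepsilon_v).
\]
By \eqref{e-bar} the first matrix is block diagonal, with one block for each support. Its determinant is $\prod_uN_{\bar u}$ by induction. Proposition~\ref{prop-M} then shows that the second has determinant $\prod_uN_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-orth} and Corollary~\ref{cor-det}]
Put $Q_{uv}:=\ip{E_u}{x^v}$, and let $\mathcal B$ be finite and saturated. The matrix $Q_{\mathcal B}:=(Q_{uv})_{u,v\in\mathcal B}$ is block triangular, so
\[
\det Q_{\mathcal B}=\prod_{u\in\mathcal B}N_u\neq0.
\]
Inverting the expansion of the $E_u$, write $x^u=\sum_zL_{uz}E_z$. Here $L_{uu}=1$, and any other non-zero $L_{uz}$ has $z^+\prec u^+$. If $v\in\mathcal B$ and $Q_{zv}\neq0$, then $z^+\leq v^+$, so $z\in\mathcal B$. Hence
\[
\big(\ip{x^u}{x^v}\big)_{u,v\in\mathcal B}=(L_{uz})_{u,z\in\mathcal B}\;Q_{\mathcal B}.
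\]
The first factor on the right is unitriangular, and Corollary~\ref{cor-det} follows.

Fix $v$ and take $\mathcal B=\{z:z^+<v^+\}$. Since $Q_{\mathcal B}$ is invertible, there is a Laurent polynomial $P_v=x^v+\sum_{z\in\mathcal B}c_zx^z$ with $\ip{E_u}{P_v}=0$ for all $u\in\mathcal B$. For $u\notin\mathcal B$ we have $\ip{E_u}{P_v}=Q_{uv}$, which is zero unless $u^+=v^+$. This proves the orthogonality and the claim about the monomials of $P_v$. Together with Proposition~\ref{prop-E} it also proves \eqref{e-norm}.

For uniqueness, consider any two families as in the theorem. The $P_v$ with $v^+\prec u^+$ span the same space as the monomials $x^v$ with $v^+\prec u^+$, so $E_u$ is orthogonal to these monomials. Their exponents form a finite saturated set, so their Gram matrix is invertible by Corollary~\ref{cor-det}. This determines $E_u$. The same argument determines $P_u$.
\end{proof}

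\begin{thebibliography}{99}

\bibitem{andrews} G. E. Andrews, \emph{Problems and prospects for basic hypergeometric functions}, in: Theory and Application of Special Functions, Academic Press, New York, 1975, pp. 191--224.

\bibitem{cai} T. W. Cai, \emph{Macdonald symmetric functions of rectangular shapes}, J. Combin. Theory Ser. A 128 (2014), 162--179.

\bibitem{cherednik} I. Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math. Res. Notices (1995), no. 10, 483--515.

\bibitem{CMW} S. Corteel, O. Mandelshtam and L. Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. 144 (2022), 395--436.

\bibitem{EZ} S. B. Ekhad and D. Zeilberger, \emph{How to extend K\'arolyi and Nagy's brilliant proof of the Zeilberger--Bressoud $q$-Dyson theorem in order to evaluate any coefficient of the $q$-Dyson product}, arXiv:1308.2983.

\bibitem{GX} I. M. Gessel and G. Xin, \emph{A short proof of the Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 134 (2006), 2179--2187.

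\bibitem{HJZ} Z. Huang, W. Jiang and Y. Zhou, \emph{A generalization of Kadell's orthogonality ex-conjecture}, arXiv:2603.08041.

\bibitem{kadell} K. W. J. Kadell, \emph{A Dyson constant term orthogonality relation}, J. Combin. Theory Ser. A 89 (2000), 291--297.

\bibitem{KLW} G. K\'arolyi, A. Lascoux and S. O. Warnaar, \emph{Constant term identities and Poincar\'e polynomials}, Trans. Amer. Math. Soc. 367 (2015), 6809--6836.

\bibitem{KN} G. K\'arolyi and Z. L. Nagy, \emph{A simple proof of the Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 142 (2014), 3007--3011.

\bibitem{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998), 621--634.

\bibitem{ZB} D. Zeilberger and D. M. Bressoud, \emph{A proof of Andrews' $q$-Dyson conjecture}, Discrete Math. 54 (1985), 201--224.

\bibitem{Zhou1} Y. Zhou, \emph{On the $q$-Dyson orthogonality problem}, arXiv:1911.12479.

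\bibitem{Zhou2} Y. Zhou, \emph{A recursion for a symmetric function generalization of the $q$-Dyson constant term identity}, arXiv:2002.11229.

\bibitem{Zhou3} Y. Zhou, \emph{A symmetric function generalization of the Zeilberger--Bressoud $q$-Dyson theorem}, Proc. Amer. Math. Soc. 149 (2021), 2319--2331.

\end{thebibliography}

\end{document}
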